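\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\overline z}}
\newcommand{\wG}{\widetilde\Gamma}

\begin{document}
\title{A short proof of uniqueness by Cauchy data on an arbitrary
subboundary for elliptic systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the Cauchy data on an arbitrary open part of the
boundary of a planar domain determine an $N\times N$ system
$\Delta+2A\dz+2B\dzb+Q$ up to a gauge transformation. This is the correct form
of the main theorem of Imanuvilov and Yamamoto in arXiv:1202.2829, whose
original statement holds for $N=1$ and fails for $N\ge2$. Runge's theorem and a
compactness argument replace the complex geometric optics solutions and the
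stationary phase method, and the coefficients need four derivatives fewer.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary and
outward unit normal $\nu$. Let $\wG\subset\partial\Omega$ be nonempty and
relatively open, and put $\Gamma_0=\partial\Omega\setminus\overline{\wG}$. We
write $z=x_1+ix_2$, $\dz=\frac12(\partial_{x_1}-i\partial_{x_2})$ and
$\dzb=\frac12(\partial_{x_1}+i\partial_{x_2})$. For $j=1,2$ and complex
$N\times N$ matrix functions $A_j,B_j,Q_j$, set
\begin{gather*}
L_j=\Delta+2A_j\dz+2B_j\dzb+Q_j,\\
\mathcal S_j=\{u\in H^1(\Omega;\mathbb C^N);\ L_ju=0\text{ in }\Omega,\
u|_{\Gamma_0}=0\},\qquad
\mathcal C_j=\{(u,\partial_\nu u)|_{\wG};\ u\in\mathcal S_j\}.
\end{gather*}
The inverse problem is this: {\it what does the equality
$\mathcal C_1=\mathcal C_2$ of the partial Cauchy data say about the
coefficients?}

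As in \cite{IY}, the equality means that each $u_1\in\mathcal S_1$ has a
{\it partner} $u_2\in\mathcal S_2$ such that
\begin{equation}\label{partner}
u_2=u_1\ \text{ on }\partial\Omega,\qquad
\partial_\nu u_2=\partial_\nu u_1\ \text{ on }\wG,
\end{equation}
and conversely. (Agreement of the Dirichlet data on all of $\partial\Omega$ is
automatic if $\overline{\wG}\setminus\wG$ has length zero, for instance if $\wG$
is a finite union of arcs. For other open sets it is part of the definition.)

Put
$$
V_j=Q_j-2\dz A_j-B_jA_j,\qquad W_j=Q_j-2\dzb B_j-A_jB_j .
$$
Theorem 1 of Imanuvilov and Yamamoto \cite{IY} asserts, for
$A_j,B_j\in C^{5+\alpha}(\overline\Omega)$ and
$Q_j\in C^{4+\alpha}(\overline\Omega)$, that $\mathcal C_1=\mathcal C_2$ implies
\begin{equation}\label{bdry}
A_1=A_2,\qquad B_1=B_2\quad\text{on }\wG
\end{equation}
and, in $\Omega$,
\begin{align}
2\dz(A_1-A_2)+B_2(A_1-A_2)+(B_1-B_2)A_1-(Q_1-Q_2)&=0,\label{E1}\\
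2\dzb(B_1-B_2)+A_2(B_1-B_2)+(A_1-A_2)B_1-(Q_1-Q_2)&=0.\label{E2}
\end{align}
The left-hand sides of \eqref{E1} and \eqref{E2} are $V_2-V_1$ and $W_2-W_1$.

{\it For $N\ge2$ this assertion is false as stated.} Let $E_{kl}$ denote the
matrix units, and take $0\ne\chi\in C_0^\infty(\Omega)$ and
\begin{gather*}
A_1=B_1=0,\qquad Q_1=E_{11},\\
A_2=-2(\dzb\chi)E_{12},\qquad B_2=-2(\dz\chi)E_{12},\qquad
Q_2=E_{11}-(\chi+\Delta\chi)E_{12}.
\end{gather*}
Then $L_2=GL_1G^{-1}$ with $G=I+\chi E_{12}$. Since $G=I$ near $\partial\Omega$,
we have $\mathcal C_1=\mathcal C_2$ for every $\wG$. But the left-hand sides of
\eqref{E1} and \eqref{E2} both equal $-\chi E_{12}$.

Conjugation of this kind is the only obstruction. We prove the following.

\begin{theorem}\label{main}
Let $A_j,B_j\in C^{1+\alpha}(\overline\Omega)$ and
$Q_j\in C^{\alpha}(\overline\Omega)$ for $j=1,2$, where $0<\alpha<1$. Then
$\mathcal C_1=\mathcal C_2$ if and only if there is a matrix function
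$G\in C^{2+\alpha}(\overline\Omega)$, invertible on $\overline\Omega$, such that
\begin{equation}\label{gauge}
L_2=GL_1G^{-1}\ \text{ in }\Omega,\qquad G=I,\ \ \nabla G=0\ \text{ on }\wG .
\end{equation}
In this case \eqref{bdry} holds, and in $\Omega$ we have
\begin{gather}
2\dzb G=GA_1-A_2G,\qquad 2\dz G=GB_1-B_2G,\label{dG}\\
V_2=GV_1G^{-1},\qquad W_2=GW_1G^{-1}.\label{VW}
\end{gather}
In particular, \eqref{E1} and \eqref{E2} hold if $N=1$. For general $N$ they
hold exactly when $G$ commutes with $V_1$ and $W_1$, respectively.
\end{theorem}

We recall some earlier work. The problem goes back to Calder\'on \cite{C}. For
full data in the plane, the conductivity equation was treated in
\cite{N,BU,AP} and the Schr\"odinger equation by Bukhgeim \cite{Bu}; see
\cite{CW,F} for recent results on $L^p$ potentials. Scalar equations with data
on an arbitrary subboundary were treated in \cite{IUY,IUY1}, and on Riemann
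surfaces in \cite{GuT,Tz}. For systems with full data, uniqueness up to gauge is
proved in \cite{AGTU}.

The closest result is a later theorem of Imanuvilov and Yamamoto \cite{IY2}, to
whom the gauge formulation for partial data is due. Theorem 1.1 of its arXiv
version gives \eqref{bdry} and \eqref{gauge} under the smoothness assumptions of
\cite{IY}, provided that zero is not a Dirichlet eigenvalue. The proof takes the
complex geometric optics solutions of \cite{IY}, which rest on Carleman
estimates with degenerate weights and on Riemann--Hilbert problems. It applies
stationary phase and then analyzes a system of integro-differential equations.

Our proof uses none of these steps. Write $L_j$ as a first-order system and
conjugate it by $e^{\Phi}$ and $e^{\overline\Phi}$, with $\Phi$ holomorphic. Then
$\Phi$ appears only through $\kappa=e^{\Phi-\overline\Phi}$. Since $|\kappa|=1$,
the values of $\Phi$ on a thin set away from $\Gamma_0$ hardly matter, however
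large they are. Outside a thin set, Runge's theorem lets us make $\kappa$ close
to a chosen constant on a small disc and close to $1$ elsewhere. Thus the data
determine the response of the system to a perturbation on that disc. Shrinking
the disc gives two pointwise identities, from which $G$ is read off.

Several ingredients are borrowed. The conjugated first-order system is that of
\cite{BU,Bu,AGTU}, and the factorization \eqref{fact} appears in \cite{IY}.
Approximation off a curve that joins an interior point to the boundary is
familiar from Ikehata's probe method \cite{Ik}. Interior information is extracted
from small localized perturbations in hybrid imaging \cite{ABCTF}, where the
perturbation is a physical one. Proposition \ref{jets} uses the duality argument
of Lax \cite{Lax} and Malgrange. We have not found in the literature the use of
Runge's theorem to prescribe $\kappa$, which is the main point here.

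The uniqueness statement drawn in \cite{IY} from \eqref{E1} and \eqref{E2}
remains true for every $N$.

\begin{corollary}\label{cor}
Let the coefficients be as in Theorem \ref{main} and let
$\mathcal C_1=\mathcal C_2$. If one of the equalities $A_1=A_2$, $B_1=B_2$,
$Q_1=Q_2$ holds in $\Omega$, then all three hold.
\end{corollary}

{\bf Proof.} The matrix $H=G-I$ has zero Cauchy data on $\wG$. If $A_1=A_2$, then
$2\dzb H=HA_1-A_1H$ by \eqref{dG}, and we apply $\dz$ to this equation. The case
$B_1=B_2$ is symmetric. If $Q_1=Q_2$, we apply $L_2G=GL_1$ to constant vectors
and get $\Delta H+2A_2\dz H+2B_2\dzb H=HQ_1-Q_1H$. In each case
$|\Delta H|\le C(|H|+|\nabla H|)$, so $H=0$ by unique continuation.
$\blacksquare$

\section{Preliminary results}

{\bf Notations.} For $a,b\in\mathbb C^N$ we set $a\cdot b=\sum a_kb_k$. The
duality $\langle\cdot,\cdot\rangle$ is also bilinear, $P^t$ is the corresponding
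transpose of an operator $P$, and $A^T$ is the transpose of a matrix $A$. We put
$$
X_j=2\dzb+A_j,\quad Y_j=2\dz+B_j,\quad X_j^t=-2\dzb+A_j^T,\quad
Y_j^t=-2\dz+B_j^T .
$$
Then in $\Omega$
\begin{equation}\label{fact}
L_j=Y_jX_j+V_j=X_jY_j+W_j,\qquad L_j^t=X_j^tY_j^t+V_j^T .
\end{equation}

Besides the Fredholm alternative, Sobolev embeddings, and the interior $L^q$ and
Schauder estimates for $\Delta$, $\dz$ and $\dzb$, we use two classical theorems.

\medskip\noindent
{\bf (R)} {\it Runge's theorem} \cite[Theorem 13.6]{Ru}. Let $E\subset\mathbb C$
be compact, and choose a point in each component of $\mathbb C\setminus E$. Every
function holomorphic near $E$ is a uniform limit on $E$ of rational functions
whose finite poles lie among these points.

\medskip\noindent
{\bf (U)} {\it Unique continuation} \cite{Ar}, \cite[Section 17.2]{Ho}. Let
$u\in H^2_{loc}$ be a vector-valued function on a connected open set, with
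$|\Delta u|\le C(|u|+|\nabla u|)$. If $u$ vanishes on a nonempty open subset,
then $u=0$. Extending by zero, we get the same conclusion in $\Omega$ when $u$
has zero Cauchy data on a boundary arc.

\medskip
From now on we assume $\mathcal C_1=\mathcal C_2$. Fix $x_0\in\wG$ and an open
disc $D$ centered at $x_0$ with $\overline D\cap\partial\Omega\subset\wG$. Set
$$
\gamma=D\cap\partial\Omega,\qquad \omega=D\setminus\overline\Omega,\qquad
\Pi=\Omega\cup D=\Omega\cup\gamma\cup\omega .
$$
We extend $A_j,B_j,Q_j$ by zero to $\omega$. Then
$L_j:H^1_0(\Pi)\to H^{-1}(\Pi)$ is a compact perturbation of $\Delta$, hence
Fredholm of index zero.

An $H^1_{loc}$ solution of $L_ju=0$ or $L_j^tu=0$ in $\Pi$, or in $\Pi$ minus a
point, is zero if it vanishes in $\omega$. Indeed, for such $u$ the equation is
unchanged when the coefficients are extended without jumps, and then (U) applies.

Let $\mu$ be the sum of the area measure on $\Omega$ and the arc length on
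$\gamma$. Put $M_j=V_j$ in $\Omega$ and $M_j=(\nu_1-i\nu_2)A_j$ on $\gamma$. For
$u,v\in H^1(\Omega)$, with the trace of $v$ supported in $\overline\gamma$, we
integrate the term $2A_j\dz u\cdot v$ by parts and get
\begin{equation}\label{b}
\begin{split}
b_j(u,v)&:=\int_\Omega\bigl(-4\dzb u\cdot\dz v
+(2A_j\dz u+2B_j\dzb u+Q_ju)\cdot v\bigr)dx\\
&\phantom{:}=\int_\Omega X_ju\cdot Y_j^tv\,dx+\int M_ju\cdot v\,d\mu .
\end{split}
\end{equation}

A {\it weight} is a Borel function $\kappa$ on $\Pi$ with $|\kappa|=1$ everywhere
and $\kappa=1$ in $\omega$. For a weight $\kappa$ we define
$L_j^\kappa:H^1_0(\Pi)\to H^{-1}(\Pi)$ by
\begin{equation}\label{Lk}
\langle L_j^\kappa u,v\rangle=\int_\Pi\kappa\,X_ju\cdot Y_j^tv\,dx
+\int\kappa\,M_ju\cdot v\,d\mu .
\end{equation}
By \eqref{b}, $L_j^\kappa=L_j$ when $\kappa\equiv1$. For $\Phi$ holomorphic near
$\overline\Omega$, let $\kappa_\Phi$ be the weight equal to
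$e^{\Phi-\overline\Phi}$ on $\Omega\cup\gamma$.

\begin{proposition}\label{transfer}
Let $\kappa=\kappa_\Phi$, and let $u_1\in H^1_0(\Pi)$ satisfy
$L_1^\kappa u_1=0$ in $\Omega$. Then there is $u_2\in H_0^1(\Pi)$ with $u_2=u_1$
in $\omega$ and $L_2^\kappa u_2=L_1^\kappa u_1$ in $\Pi$. The same holds with the
indices exchanged.
\end{proposition}

{\bf Proof.} Since $X_j$ commutes with $e^\Phi$ and $Y_j^t$ commutes with
$e^{-\overline\Phi}$,
\begin{equation}\label{conj}
\langle L_j^\kappa u,v\rangle=b_j(e^\Phi u,e^{-\overline\Phi}v)
-4\int_\omega\dzb u\cdot\dz v\,dx .
\end{equation}
Hence $y_1=e^\Phi u_1|_\Omega$ belongs to $\mathcal S_1$. Let $y_2$ be its
partner and put $y=y_2-y_1\in H^1_0(\Omega)$. If the trace of $v\in H^1(\Omega)$
is supported in $\overline\gamma$, then \eqref{b}, the equations $L_jy_j=0$ and
\eqref{partner} give
$$
b_1(y_1,v)-b_2(y_2,v)=\int_\Omega(4\dzb y\cdot\dz v+\Delta y\cdot v)\,dx
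=\langle\partial_\nu y,v\rangle_{\partial\Omega}=0 .
$$
By \eqref{conj} we may take $u_2=u_1+e^{-\Phi}y$, with $y$ extended by zero.
$\blacksquare$

\medskip
Next we remove a possible kernel by changing the operators in $\omega$.
Functions on $\omega$ are extended by zero to $\Pi$.

\begin{proposition}\label{K}
There is a finite rank operator $K:L^2(\omega)\to L^4(\omega)$ such that
$P_ju=L_ju+K(u|_\omega)$ is invertible from $H^1_0(\Pi)$ to $H^{-1}(\Pi)$ for
$j=1,2$.
\end{proposition}

{\bf Proof.} The kernels of $L_1$ and $L_1^t$ have the same dimension, and
restriction to $\omega$ is injective on both. So they have bases $\{n_k\}$ and
$\{m_k\}$ that are orthonormal in $L^2(\omega)$. Put
$$
Ku=\sum_k\Bigl(\int_\omega u\cdot\overline{n_k}\,dx\Bigr)\overline{m_k}|_\omega .
$$
If $P_1u=0$, pairing with $m_k$ gives $\int_\omega u\cdot\overline{n_k}\,dx=0$ for
all $k$. Then $Ku=0$, so $u\in\ker L_1$, and thus $u=0$.

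If $P_2u_2=0$, Proposition \ref{transfer} with $\Phi=0$ gives $u_1\in\ker P_1$
with $u_1=u_2$ in $\omega$. Hence $u_2=0$ in $\omega$, $L_2u_2=0$, and $u_2=0$.
Both operators have index zero, so they are invertible. $\blacksquare$

\medskip
We set $P_j^\kappa=L_j^\kappa+K$. With $s=\kappa X_ju$, the definition
\eqref{Lk} reads
\begin{equation}\label{system}
X_ju=\overline\kappa s,\qquad Y_js=P_j^\kappa u-(\kappa M_ju)\mu-Ku
\quad\text{in }\Pi,
\end{equation}
and it gives
\begin{equation}\label{diff}
\langle(P_j^\kappa-P_j)u,v\rangle
=\int_\Omega(1-\overline\kappa)s\cdot Y_j^tv\,dx
+\int(\kappa-1)M_ju\cdot v\,d\mu .
\end{equation}
In \eqref{system} the weight enters only through bounded terms of order zero.
This is the reason for the next proposition.

\begin{proposition}\label{stable}
Let $F\subset\Pi$ be compact, and put
$$
d(\kappa)=\int|\kappa-1|\,d\mu+\sup_{\Pi\setminus F}|\kappa-1| .
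$$
There is $\delta>0$ such that the operators $P_j^\kappa$ with $d(\kappa)<\delta$
have uniformly bounded inverses. If $\kappa_n$ and $\kappa$ are such weights and
$\kappa_n\to\kappa$ $\mu$-a.e., then
$(P_j^{\kappa_n})^{-1}f\to(P_j^\kappa)^{-1}f$ in $H^1_0(\Pi)$ for every
$f\in H^{-1}(\Pi)$.
\end{proposition}

{\bf Proof.} We omit the index $j$. For the first claim it suffices to bound
$P^\kappa$ and its transpose from below, uniformly for small $d(\kappa)$. Suppose
that
$$
d(\kappa_n)\to0,\qquad \|u_n\|_{H^1(\Pi)}=1,\qquad
P^{\kappa_n}u_n\to0\ \text{ in }H^{-1}(\Pi).
$$
The functions $s_n=\kappa_nXu_n$ are bounded in $L^2(\Pi)$. The natural maps from
$H^1_0(\Pi)$ to $L^2(\Pi)$ and $L^2(\mu)$ are compact, and so are their
transposes. Hence $\{u_n\}$ is precompact in $L^2(\mu)$ and, by \eqref{system},
both $\{s_n\}$ and $\{\dz s_n\}$ are precompact in $H^{-1}(\Pi)$.

Take $\chi\in C_0^\infty(\Pi)$ equal to $1$ on $F$. Plancherel's identity
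$$
\|f\|_{L^2(\mathbb R^2)}^2=\|f\|_{H^{-1}(\mathbb R^2)}^2
+4\|\dz f\|_{H^{-1}(\mathbb R^2)}^2
$$
shows that $\{\chi s_n\}$ is precompact in $L^2$. The bounded functions
$\kappa_n-1$ tend to zero in measure, and uniformly outside $F$. Therefore
$$
(1-\overline{\kappa_n})s_n\to0\ \text{ in }L^2(\Pi),\qquad
(\kappa_n-1)u_n\to0\ \text{ in }L^2(\mu).
$$
By \eqref{diff}, $Pu_n\to0$ in $H^{-1}(\Pi)$, which contradicts Proposition
\ref{K}. For the transpose the proof is the same, with $s_n=\kappa_nY^tu_n$ and
$\dzb$ in place of $\dz$.

For the second claim put $u=(P^\kappa)^{-1}f$. Then
$(P^{\kappa_n})^{-1}f-u=(P^{\kappa_n})^{-1}(P^\kappa-P^{\kappa_n})u$, and
$(P^\kappa-P^{\kappa_n})u\to0$ in $H^{-1}(\Pi)$ by dominated convergence.
$\blacksquare$

\medskip
For $g,h\in C_0^\infty(\omega;\mathbb C^N)$ we define
\begin{equation}\label{wv}
w_j=P_j^{-1}g,\qquad v_j=(P_j^t)^{-1}h .
\end{equation}
Then $L_jw_j=L_j^tv_j=0$ in $\Omega$. By interior regularity,
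$w_j,v_j\in C^2(\Omega)$ and $w_j\in W^{2,4}_{loc}(\Pi)\subset C^1(\Pi)$.

\begin{proposition}\label{jets}
For $p\in\Omega\cup\gamma$, the map $g\mapsto(w_j(p),\nabla w_j(p))$ is onto
$\mathbb C^{3N}$. For $p\in\Omega$, so is the map
$h\mapsto(v_j(p),\nabla v_j(p))$.
\end{proposition}

{\bf Proof.} Let $(P,L)$ be $(P_j,L_j)$ in the first case and $(P_j^t,L_j^t)$ in
the second. In both cases $L-\Delta$ is a first-order operator with bounded
coefficients near $p$. Let $\lambda(u)$ be a linear form in $(u(p),\nabla u(p))$
that vanishes on $P^{-1}C_0^\infty(\omega)$. We must show that $\lambda=0$.

For every small disc $U$ centered at $p$, the interior $W^{2,4}$ estimate gives
$$
|\lambda(P^{-1}f)|\le C_U\bigl(\|f\|_{H^{-1}(\Pi)}+\|f\|_{L^4(U)}\bigr)
$$
whenever the right-hand side is finite. By the Hahn--Banach theorem,
$\lambda(P^{-1}f)=\langle f,\zeta\rangle$ for such $f$, with some
$\zeta\in H^1_0(\Pi)+L^{4/3}(U)$. The function $\zeta$ is determined by
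$f\in C_0^\infty(\Pi)$, so it does not depend on $U$. Hence
$\zeta\in L^{4/3}(\Pi)\cap H^1_{loc}(\Pi\setminus\{p\})$.

By assumption $\zeta=0$ in $\omega$. Taking $f=P\phi$, we therefore get
$\lambda(\phi)=\langle L\phi,\zeta\rangle$ for all $\phi\in C_0^\infty(\Pi)$. In
particular $L^t\zeta=0$ in $\Pi\setminus\{p\}$. Unique continuation gives
$\zeta=0$, and so $\lambda=0$. $\blacksquare$

\section{Proof of Theorem \ref{main}}

If \eqref{gauge} holds, then $u\mapsto Gu$ maps $\mathcal S_1$ onto
$\mathcal S_2$ and preserves the Cauchy data. We prove the converse. By
Propositions \ref{transfer} and \ref{K}, for $g\in C_0^\infty(\omega)$ we have
\begin{equation}\label{equal}
(P_1^\kappa)^{-1}g=(P_2^\kappa)^{-1}g\quad\text{in }\omega
\end{equation}
whenever $\kappa=\kappa_\Phi$ and both inverses exist. In particular $w_1=w_2$ in
$\omega$.

\medskip
{\bf Step 1: Localization to a small disc.}

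Fix $p\in\Omega$ and $c=e^{2i\theta}$ with $\theta\in\mathbb R$. Let $\ell$ be a
polygonal path in $\Omega\cup\{x_0\}$ from $p$ to $x_0$. Let $F\subset\Pi$ be a
compact neighborhood of $\ell$, and take $\delta$ from Proposition \ref{stable}.
Denote by $U_r$ the open disc with center $p$ and radius $r$, and put
$$
\kappa_r=c\ \text{ in }U_r,\qquad \kappa_r=1\ \text{ in }\Pi\setminus U_r .
$$
Let $r$ be so small that $\overline{U_r}\subset\Omega\cap\operatorname{int}F$ and
$d(\kappa_r)<\delta$. We claim that \eqref{equal} holds for $\kappa=\kappa_r$.

The set $\Sigma=\ell\cup\partial U_r$ is connected and $\mu(\Sigma)=0$. Let
$\Sigma_n$ be its open $\frac1n$-neighborhood and
$E_n=\overline\Omega\setminus\Sigma_n$. The function equal to $i\theta$ in $U_r$
and to $0$ outside $\overline{U_r}$ is holomorphic near $E_n$. Since $\Sigma_n$ is
connected and contains a disc around $x_0$, every component of
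$\mathbb C\setminus E_n$ contains a point outside $\overline\Omega$. By (R), our
function is within $\frac1n$ on $E_n$ of a rational function $\Phi_n$ with no
poles in $\overline\Omega$.

Then $\kappa_{\Phi_n}\to\kappa_r$ pointwise in $\Pi\setminus\Sigma$ and uniformly
in $\Pi\setminus F$. Hence $d(\kappa_{\Phi_n})<\delta$ for large $n$, and
Proposition \ref{stable} lets us pass to the limit in \eqref{equal}. This proves
the claim.

\medskip
{\bf Step 2: Asymptotic formula.}

With $w_j,v_j$ as in \eqref{wv}, put
$$
\sigma_j=X_jw_j,\qquad\tau_j=Y_j^tv_j,\qquad
u_{j,r}=(P_j^{\kappa_r})^{-1}g,\qquad s_{j,r}=\kappa_rX_ju_{j,r} .
$$
Since $P_jw_j=P_j^{\kappa_r}u_{j,r}$ and $P_j^tv_j=h$, formula \eqref{diff} gives
\begin{equation}\label{exact}
\begin{split}
\int_\omega(w_j-u_{j,r})\cdot h\,dx
&=\langle(P_j^{\kappa_r}-P_j)u_{j,r},v_j\rangle\\
&=(c-1)\int_{U_r}\bigl(\overline c\,s_{j,r}\cdot\tau_j
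+V_ju_{j,r}\cdot v_j\bigr)dx .
\end{split}
\end{equation}

By Proposition \ref{stable}, $(u_{j,r},s_{j,r})\to(w_j,\sigma_j)$ in $L^2(\Omega)$
as $r\to0$. By \eqref{system},
$$
X_ju_{j,r}=\overline{\kappa_r}\,s_{j,r},\qquad
Y_js_{j,r}=-\kappa_rV_ju_{j,r}\quad\text{in }\Omega .
$$
The interior estimates for $\dzb$ and $\dz$ bound this pair, uniformly in $r$,
first in $H^1_{loc}(\Omega)\subset L^4_{loc}(\Omega)$ and then in
$W^{1,4}_{loc}(\Omega)\subset C^{1/2}_{loc}(\Omega)$. So the convergence is
uniform near $p$, and \eqref{exact} equals
$$
\pi r^2(c-1)\bigl(\overline c\,\sigma_j\cdot\tau_j+V_jw_j\cdot v_j\bigr)(p)
+o(r^2)\quad\text{as }r\to0 .
$$
By Step 1, the left-hand side of \eqref{exact} does not depend on $j$. We take
$c=i$ and $c=-i$. Since $p$ is arbitrary, we obtain, for all $g$ and $h$,
\begin{align}
\sigma_1\cdot\tau_1&=\sigma_2\cdot\tau_2\quad\text{in }\Omega,\label{I}\\
V_1w_1\cdot v_1&=V_2w_2\cdot v_2\quad\text{in }\Omega.\label{II}
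\end{align}

\medskip
{\bf Step 3: Construction of $G$.}

Let $p\in\Omega$. By Proposition \ref{jets}, the linear maps
$g\mapsto\sigma_j(p)$ and $h\mapsto\tau_j(p)$ are onto $\mathbb C^N$. By
\eqref{I}, the maps $g\mapsto\sigma_1(p)$ and $g\mapsto\sigma_2(p)$ therefore
have the same kernel. So there is a unique invertible matrix $G(p)$, independent
of $g$ and $h$, such that
\begin{equation}\label{G}
\sigma_2=G\sigma_1,\qquad\tau_1=G^T\tau_2 ;
\end{equation}
the second relation follows from the first and \eqref{I}. Choosing $N$ sources
$g$ for which the vectors $\sigma_1(p)$ are independent, we see that $G$ is $C^1$
near $p$.

By \eqref{fact}, $Y_j\sigma_j=-V_jw_j$ and $X_j^t\tau_j=-V_j^Tv_j$ in $\Omega$.
Differentiating \eqref{G}, we find
\begin{align}
(2\dz G+B_2G-GB_1)\,\sigma_1&=GV_1w_1-V_2w_2,\label{d1}\\
(2\dzb G+A_2G-GA_1)^T\tau_2&=V_1^Tv_1-G^TV_2^Tv_2 .\label{d2}
\end{align}

By Proposition \ref{jets}, we can choose $g$ so that $w_1(p)=0$ and $\sigma_1(p)$
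is any given vector. Since $v_2(p)$ is arbitrary, \eqref{II} gives
$(V_2w_2)(p)=0$. So the right-hand side of \eqref{d1} vanishes at $p$, and hence
so does the matrix on its left.

In the same way, choose $h$ so that $v_2(p)=0$ and $\tau_2(p)$ is any given
vector. Since $w_1(p)$ is arbitrary, \eqref{II} gives $(V_1^Tv_1)(p)=0$, and the
matrix on the left of \eqref{d2} vanishes at $p$. This proves \eqref{dG}, that
is,
\begin{equation}\label{inter}
X_2G=GX_1,\qquad Y_2G=GY_1\quad\text{in }\Omega .
\end{equation}

By \eqref{dG}, $|\nabla G|\le C|G|$ and $|\nabla G^{-1}|\le C|G^{-1}|$. Any two
points $x,x'\in\Omega$ are joined in $\Omega$ by a path of length at most
$C|x-x'|$, so Gronwall's inequality shows that $G$ and $G^{-1}$ are bounded and
Lipschitz. Thus $G$ extends invertibly to $\overline\Omega$, and \eqref{dG} gives
$G\in C^{2+\alpha}(\overline\Omega)$.

\medskip
{\bf Step 4: Derivation of \eqref{bdry}, \eqref{gauge} and \eqref{VW}.}

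The functions $w_1,w_2\in C^1(\Pi)$ agree in $\omega$, so they have the same
values and gradients on $\gamma$. Approaching $\gamma$ from $\Omega$ in
$\sigma_2=G\sigma_1$, we get
$$
2\dzb w_1+A_2w_1=G(2\dzb w_1+A_1w_1)\quad\text{on }\gamma .
$$
By Proposition \ref{jets}, $G=I$ and $A_1=A_2$ on $\gamma$. So the tangential
derivative of $G$ vanishes on $\gamma$, and by \eqref{dG} so does $\dzb G$. Hence
$\nabla G=0$ on $\gamma$.

The function $e=w_2-Gw_1$ has zero Cauchy data on $\gamma$. By \eqref{G} and
\eqref{inter}, $X_2e=0$ in $\Omega$. Thus $Y_2X_2e=0$, and $e=0$ by (U). Now
\eqref{d1} reads $(GV_1-V_2G)w_1=0$, and Proposition \ref{jets} gives
$V_2G=GV_1$. By \eqref{fact} and \eqref{inter} we obtain first $L_2G=GL_1$ and
then $W_2G=GW_1$. This proves \eqref{VW}.

It remains to pass from $\gamma$ to $\wG$. If $u_1\in\mathcal S_1$ has the
partner $u_2$, then $u_2-Gu_1$ solves $L_2u=0$ and has zero Cauchy data on
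$\gamma$. So $u_2=Gu_1$ by (U). By Proposition \ref{jets}, the values of the
functions in $\mathcal S_1$ fill $\mathbb C^N$ at each point of $\Omega$. Hence
the relation $u_2=Gu_1$ determines $G$, and $G$ does not depend on the choice of
$x_0$. Since $x_0\in\wG$ is arbitrary, $G=I$ and $\nabla G=0$ on $\wG$, which
completes the proof of \eqref{gauge}.

Restricting \eqref{dG} to $\wG$ gives \eqref{bdry}. Finally, by \eqref{VW} the
left-hand sides of \eqref{E1} and \eqref{E2} equal $GV_1G^{-1}-V_1$ and
$GW_1G^{-1}-W_1$, which gives the last assertions of the theorem. $\blacksquare$

\end{document}
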